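\documentclass[11pt,a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cs}{\bm{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
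\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Error Rate for Marchenko--Pastur Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Deitmar proved that Marchenko--Pastur inversion estimates the population Stieltjes transform of high-dimensional data with uniform error $\cO(n^{\varepsilon-1})$. A short, self-contained proof of this theorem is given, which needs neither a local law nor a stability analysis. Its only inputs are Burkholder's inequality and the subharmonicity of $\log|f|$. The same argument removes the one condition of the theorem that cannot be checked from data, and gives the rate $\cO_{\bP}(n^{-1})$.
\end{abstract}

\section{Introduction}\label{Sec_Intro}
Let $Y_1,\dots,Y_n\in\C^d$ be independent centered observations with a common covariance matrix $\Sigma_n$. Many questions about $\Sigma_n$ are questions about a population linear spectral statistic (PLSS)
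\[
L_n(g):=\frac1d\tr\big(g(\Sigma_n)\big).
\]
When $d$ is of the same order as $n$, substituting the sample covariance matrix for $\Sigma_n$ in general leaves a bias that does not vanish. For holomorphic $g$, Cauchy's formula reduces the estimation of $L_n(g)$ to that of the population Stieltjes transform $\frac1d\tr(\Sigma_n-z)^{-1}$.

Deitmar \cite{Deitmar} estimates this transform by inverting the Marchenko--Pastur equation. The main result of that paper, its Theorem~2.5, bounds the error by $n^{\varepsilon-1}$, uniformly on a random domain that may reach the real axis. The proof there takes an outer local law from the work of Knowles and Yin \cite{KnowlesYin}, sharpens it by contour integration and a bound on the largest sample eigenvalue from \cite{BEKYY}, and carries it through the inversion with Rouch\'e's theorem.

This paper proves the theorem directly, from three observations.
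\begin{itemize}
\item[a)] The estimation error is \emph{exactly} a weighted trace of the defect $\Pi$ with which the sample resolvent satisfies the Marchenko--Pastur equation. The equation therefore never has to be solved, and its stability plays no role.
\item[b)] The defect is holomorphic away from the sample eigenvalues. A crude bound that loses a power of the distance to the real axis thus extends, by subharmonicity, up to the axis. This takes the place of the local law.
\item[c)] The diagonal entries of the same defect show that the estimator is evaluated only at points separated from the population eigenvalues. No information on the support of a deterministic equivalent is needed.
\end{itemize}
The outcome, Theorem~\ref{Thm_Main}, contains Deitmar's theorem and holds on a domain that is determined by the data alone. No result of \cite{Deitmar}, and no other result of random matrix theory, is used in its proof.

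\subsection{Model and notation}
The data matrix is $[Y_1,\dots,Y_n]=B_n\bm X_n$. Here $\bm X_n$ is a $(d\times n)$ matrix with independent standardized entries, and $B_n$ is a deterministic $(d\times d)$ matrix with $B_nB_n^*=\Sigma_n$. The precise conditions are listed in Assumption~\ref{Ass_Main}. Put
\[
c_n:=\frac dn,\qquad \bm S_n:=\frac1nB_n\bm X_n\bm X_n^*B_n^*,\qquad
H_n:=\frac1d\sum_{j=1}^d\delta_{\lambda_j(\Sigma_n)},\qquad
\hat\nu_n:=\frac1d\sum_{j=1}^d\delta_{\lambda_j(\bm S_n)},
\]
where $\lambda_1(M)\le\dots\le\lambda_d(M)$ are the eigenvalues of a Hermitian matrix $M$. The set of these eigenvalues is $\spec(M)$. The Stieltjes transform of a measure $\mu$ is $\cs_\mu(z):=\int\frac{d\mu(\lambda)}{\lambda-z}$, and $\C^+$ is the open upper half plane.

The spectral and Frobenius norms are written $\|M\|$ and $\|M\|_F$. The inequality $\|M_1M_2M_3\|_F\le\|M_1\|\,\|M_2\|_F\,\|M_3\|$ is used without comment. For a random variable $U$, set $\|U\|_p:=\E[|U|^p]^{1/p}$. Lebesgue measure on $\C$ is written $d^2v$. In proofs, the index $n$ is dropped from $B_n$, $\bm X_n$, $\bm S_n$, $\Sigma_n$ and $c_n$.

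\subsection{The Marchenko--Pastur law and its inversion}
The Marchenko--Pastur law \cite{MP,Silverstein} approximates $\hat\nu_n$ by its deterministic equivalent $\nu_n$. This is the probability measure whose Stieltjes transform $m=\cs_{\nu_n}(w)$ at $w\in\C^+$ solves
\begin{equation}\label{Eq_MP}
m=\int\frac{dH_n(\lambda)}{\lambda(1-c_n-c_nwm)-w},\qquad \Im\Big(c_nm+\frac{c_n-1}{w}\Big)>0 .
\end{equation}
The measure $\nu_n$ is needed here only to restate Deitmar's theorem. Reading (\ref{Eq_MP}) as an equation for $\cs_{H_n}$, with $\hat\nu_n$ in place of $\nu_n$, leads to the system
\begin{equation}\label{Eq_Inversion}
zs+1=\int\frac{\lambda}{\lambda-w}\,d\hat\nu_n(\lambda),\qquad w=(1-c_nzs-c_n)z .
\end{equation}

\begin{definition}[Population Stieltjes transform estimator, {\cite[Definition 1.5]{Deitmar}}]\label{Def_Estimator}\ \\
Let $z\in\C^+$. If (\ref{Eq_Inversion}) has a solution $(s,w)\in\C^+\times\C^+$ with $|c_nz\Im(zs)|<\Im(w)$, write $\hat s_n(z):=s$ and $\hat\Phi_n(z):=w$.
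\end{definition}

There is at most one such solution \cite[Lemma 2.3]{Deitmar}. The proof below does not rely on this, since it treats all solutions of (\ref{Eq_Inversion}) at once.

For $w\in\C\setminus\spec(\bm S_n)$, define the resolvent, a scalar and the \emph{defect matrix} by
\begin{equation}\label{Eq_Defect}
G(w):=(\bm S_n-w)^{-1},\qquad \beta(w):=1-\frac1n\tr\big(\bm S_nG(w)\big),\qquad
\Pi(w):=\big(\bm S_n-\beta(w)\Sigma_n\big)G(w).
\end{equation}
All three are holomorphic on $\C\setminus\spec(\bm S_n)$. Since $\bm S_nG=\Id+wG$, one also has
\begin{equation}\label{Eq_Defect2}
\beta=1-c_n-\frac wn\tr(G),\qquad \Pi=\Id+wG-\beta\,\Sigma_nG .
\end{equation}
Thus $\Pi$ measures the failure of $G=(\beta\Sigma_n-w)^{-1}$, which is the matrix form of (\ref{Eq_MP}).

\begin{lemma}[Error identity]\label{Lem_Identity}\ \\
Let $z\in\C^+$, $s\in\C$ and $w\in\C\setminus\spec(\bm S_n)$ satisfy (\ref{Eq_Inversion}). Then $w=z\beta(w)$ and $s=\frac{\beta(w)}d\tr G(w)$. Moreover,
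\begin{align}
\Pi(w)&=\Id-\beta(w)(\Sigma_n-z)G(w),\label{Eq_Identity1}\\
\cs_{H_n}(z)-s&=\frac1d\tr\big((\Sigma_n-z)^{-1}\Pi(w)\big).\label{Eq_Identity2}
\end{align}
\end{lemma}
\begin{proof}
The first equation in (\ref{Eq_Inversion}) reads $zs+1=\frac1d\tr(\bm SG)=1+\frac wd\tr(G)$. The second then becomes $w=(1-c(zs+1))z=z\beta$, and hence $s=\frac{w}{zd}\tr(G)=\frac\beta d\tr(G)$. Inserting $w=z\beta$ into (\ref{Eq_Defect2}) gives (\ref{Eq_Identity1}). Multiplying (\ref{Eq_Identity1}) from the left by $\frac1d(\Sigma-z)^{-1}$ and taking the trace gives (\ref{Eq_Identity2}).
\end{proof}

\subsection{Overview of the literature}
\subsubsection{Marchenko--Pastur laws and resolvent estimates}
The leave-one-out expansion of $\Pi$ is the classical route to the Marchenko--Pastur law, see Silverstein \cite{Silverstein}. The splitting of a resolvent trace into a martingale and a bias is taken from Bai and Silverstein \cite{BS98,BS04}. Lemma~\ref{Lem_OffAxis} below is an application of their technique, and no novelty is claimed for it.

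Proofs of local laws first bound the defect of a self-consistent equation and then show that the equation is stable. He, Knowles and Rosenthal \cite{HKR} make this division explicit and bound traces of the defect against deterministic matrices. The symbol $\Pi$ is borrowed from them. For sample covariance matrices, local laws outside the spectrum are proved in \cite{KnowlesYin} and, for more general columns, in \cite{FMPW}.

Closest to the probabilistic part of this paper are the quantitative deterministic equivalents of Chouard \cite{Chouard}, Louart \cite{Louart}, and Stark and D\"ornemann \cite{StarkDoernemann}. The last two obtain the error scale $\|A\|_F/\sqrt n$ for test matrices $A$, and the proof in \cite{StarkDoernemann} passes through the matrix $\Pi$, up to sign and the order of factors. Their estimates hold on compact subsets of $\C\setminus[0,\infty)$. Deitmar's theorem also allows $w$ to approach the positive axis, including the gaps between sample eigenvalues.

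Bounds that are polynomial in $1/|\Im(w)|$ were used to locate spectra by Haagerup and Thorbj{\o}rnsen \cite{HT}. Removing such a loss through the local integrability of $\log|\Im(w)|$ is a classical device of function theory, see Domar \cite{Domar}.

\subsubsection{Eigen-inference}
Estimators of the form $\frac wz\cs_{\hat\nu_n}(w)$, with $w$ determined from the data, go back to Girko's $G$-estimation \cite{Girko}. Mestre \cite{Mestre} uses contour integrals of the sample Stieltjes transform to estimate population eigenvalues. Other approaches rest on optimization \cite{ElKaroui,LedoitWolf} or on moments \cite{BaiChenYao,KongValiant}. The theorem considered here is due to Deitmar \cite{Deitmar}, and no proof other than the original one appears to be available. What is new in the present paper is the way Lemma~\ref{Lem_Identity} and the three observations above replace that proof.

\subsection{Organization of the paper}
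Section~\ref{Sec_Results} states the results. Section~\ref{Sec_Lemmas} proves three auxiliary lemmas, and Section~\ref{Sec_Proof} deduces Theorem~\ref{Thm_Main} and Deitmar's theorem from them. The appendix covers measurability and the application to PLSS. The central limit theorems and the generalized statistics of \cite{Deitmar} are not treated.

\section{Main results}\label{Sec_Results}

\begin{assumption}[Main assumptions]\label{Ass_Main}\ \\
There are constants $K,\sigma>0$ and $(C_p)_{p\in\N}$ such that the following holds for every $n\in\N$.
\begin{enumerate}[label=(A\arabic*)]
\item The dimension $d=d_n$ satisfies $1\le d\le Kn$.
\item The entries of $\bm X_n$ are independent real or complex random variables with $\E[(\bm X_n)_{j,k}]=0$ and $\E[|(\bm X_n)_{j,k}|^2]=1$.
\item The matrix $B_n\in\C^{d\times d}$ is deterministic, and $\Sigma_n=B_nB_n^*$ satisfies $\|\Sigma_n\|\le\sigma^2$.
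\item For all $p\in\N$, $j\le d$ and $k\le n$, one has $\E[|(\bm X_n)_{j,k}|^p]\le C_p$.
\end{enumerate}
\end{assumption}

\begin{remark}[Discussion of assumptions]\ \\
These conditions are implied by Assumption~2.1 of \cite{Deitmar}, which also requires that $c_n\to c_\infty>0$ and that $H_n$ converge weakly to a limit other than $\delta_0$. The entries need not be identically distributed, and $B_n$ may be singular or non-Hermitian. Throughout, the letter $C$ denotes constants that may change from line to line. They may depend on $K$, $\sigma$ and $(C_p)_{p\in\N}$, and any further dependence is indicated in the statements.
\end{remark}

\subsection{Inference of population Stieltjes transforms}
For $\tau,\kappa>0$, define the observable set
\[
\bW=\bW(\tau,\kappa,n):=\big\{w\in\C\ \big|\ |w|<\kappa,\ \dist(w,\spec(\bm S_n))>\tau\big\}.
\]

\begin{theorem}[Error bound on a data-driven domain]\label{Thm_Main}\ \\
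Suppose Assumption~\ref{Ass_Main} holds. Let $\tau,\kappa>0$ and $p\ge2$, and put $\delta:=\frac{\tau}{2(1+K+K\kappa/\tau)}$. There is a constant $C=C(\tau,\kappa,p)$ such that, for all $n\in\N$ and $t>0$, the following holds on an event of probability at least
\[
1-C\big(t^{-p}+n^{1-p/2}\big).
\]
Every solution $(z,s,w)\in\C^+\times\C\times\bW$ of (\ref{Eq_Inversion}) satisfies
\[
\dist\big(z,\spec(\Sigma_n)\big)\ge\delta\qquad\text{and}\qquad\big|s-\cs_{H_n}(z)\big|\le\frac{t}{\sqrt{nd}} .
\]
\end{theorem}

\begin{corollary}[Consistency of $\hat s_n$ with rate $\cO(n^{\varepsilon-1})$, {\cite[Theorem 2.5]{Deitmar}}]\label{Cor_Deitmar}\ \\
Suppose Assumption~\ref{Ass_Main} holds and $c_n\to c_\infty>0$. For $\tau,\kappa>0$, let $\hat\bD(\tau,\kappa,n)$ consist of those $z\in\C^+$ at which $\hat s_n(z)$ exists and
\begin{gather}
\tau<|z|<\kappa,\qquad \tau<|\hat\Phi_n(z)|<\kappa,\qquad \dist\big(\hat\Phi_n(z),\spec(\bm S_n)\big)>\tau,\label{Eq_Dom1}\\
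\dist\big(\hat\Phi_n(z),\supp(\nu_n)\big)>\tau .\label{Eq_Dom2}
\end{gather}
For all $\varepsilon\in(0,1)$ and $D>0$ there is a constant $C=C(\tau,\kappa,\varepsilon,D,\inf_nc_n)$ such that, for all $n\in\N$,
\begin{equation}\label{Eq_Deitmar}
\bP\Big(\forall z\in\hat\bD(\tau,\kappa,n):\ \big|\hat s_n(z)-\cs_{H_n}(z)\big|\le n^{\varepsilon-1}\Big)\ge1-\frac{C}{n^D}.
\end{equation}
\end{corollary}

\begin{remark}[Comparison of the two statements]\ \\
Condition (\ref{Eq_Dom2}) involves the unknown measure $\nu_n$. Remark~2.6 of \cite{Deitmar} indicates how eigenvalue rigidity removes it under additional assumptions on $H_n$. By Theorem~\ref{Thm_Main}, it can be dropped in general, as can both bounds on $|z|$ and the lower bound on $|\hat\Phi_n(z)|$. Taking $t$ to be a large constant and $p>2$ also shows that the uniform error is $\cO_\bP(n^{-1})$ when $c_n\to c_\infty>0$.
\end{remark}

\subsection{Inference of population linear spectral statistics}
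Let $\gamma:[0,1]\to\C$ be a piecewise $C^1$-curve of length $\ell(\gamma)$ that runs through $\C^+$ from a real point $b_\gamma$ to a real point $a_\gamma<b_\gamma$. Call $\gamma$ \emph{admissible} if $\hat s_n(z)$ exists and $\hat\Phi_n(z)\in\bW$ for all $z\in\gamma((0,1))$. Let $\Gamma$ be the closed curve that follows $\gamma$ and returns along its mirror image. With $\hat s_n(\ol z):=\ol{\hat s_n(z)}$, the PLSS estimator of \cite{Deitmar} is
\[
\hat L_{n,\gamma}(g):=\frac{-1}{2\pi\bm i}\oint_\Gamma g(z)\hat s_n(z)\,dz .
\]
The integral is defined because $\hat s_n$ is continuous where it exists \cite[Lemma 2.3]{Deitmar} and, by Lemma~\ref{Lem_Identity}, bounded along $\gamma$.

\begin{corollary}[Consistency of the PLSS estimator]\label{Cor_PLSS}\ \\
On the event of Theorem~\ref{Thm_Main}, every admissible curve $\gamma$ and every function $g$ that is holomorphic near the convex hull of $\Gamma$ satisfy
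\[
\Big|\hat L_{n,\gamma}(g)-\int_{(a_\gamma,b_\gamma)}g\,dH_n\Big|\le\frac{t}{\sqrt{nd}}\,\frac{\ell(\gamma)}{\pi}\,\sup_{\Gamma}|g| .
\]
\end{corollary}

\section{Auxiliary lemmas and their proofs}\label{Sec_Lemmas}
Two textbook facts are used.
\begin{itemize}
\item Burkholder's inequality (\cite{Burkholder}; see \cite[Lemma 2.12]{BSBook} for the complex case): for each $p\ge2$ there is a constant $K_p$ such that all complex martingale differences $D_1,\dots,D_m$ satisfy $\|\sum_kD_k\|_p\le K_p\|(\sum_k|D_k|^2)^{1/2}\|_p$.
\item Subharmonicity of $\log|f|$ \cite[Chapter 2]{Ransford}: if $f$ is holomorphic near a closed disc, then the value of $\log|f|$ at the center is at most its average over the disc.
\end{itemize}
The first lemma below is standard (for part (b), compare \cite[Lemma B.26]{BSBook}), and its proof is included for completeness. The second bounds the defect off the real axis, and the third removes the loss in that bound.

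\begin{lemma}[Moment inequalities]\label{Lem_Moments}\ \\
Let $p\ge2$.
\begin{itemize}
\item[a)] Let $F,F_1,\dots,F_m\in L^p$ be functions of independent random vectors $\xi_1,\dots,\xi_m$, where $F_k$ does not depend on $\xi_k$. Then
\[
\|F-\E[F]\|_p\le2K_p\Big(\sum_{k=1}^m\|F-F_k\|_p^2\Big)^{1/2}.
\]
\item[b)] Under Assumption~\ref{Ass_Main}, every column $x$ of $\bm X_n$ and every deterministic $M\in\C^{d\times d}$ satisfy $\|x^*Mx-\tr(M)\|_p\le C(p)\|M\|_F$.
\end{itemize}
\end{lemma}

\begin{lemma}[The defect off the real axis]\label{Lem_OffAxis}\ \\
Suppose Assumption~\ref{Ass_Main} holds, and let $\rho>0$ and $p\ge2$. For all deterministic $A\in\C^{d\times d}$ and $w\in\C\setminus\R$ with $|w|\le\rho$,
\[
\big\|\tr\big(A\,\Pi(w)\big)\big\|_p\le\frac{C(\rho,p)}{|\Im(w)|^6}\,\frac{\|A\|_F}{\sqrt n}.
\]
\end{lemma}

\begin{lemma}[Weighted mean value inequality]\label{Lem_MeanValue}\ \\
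Let $w\in\C$ and $\tau>0$, and put $L_\tau:=\frac{1}{\pi\tau^2}\exp(\frac{24}{\pi\tau})$. If $f$ is holomorphic near the closed disc $\{|v-w|\le\tau\}$, then
\[
|f(w)|\le L_\tau\int_{|v-w|<\tau}|\Im(v)|^6\,|f(v)|\,d^2v .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{Lem_Moments}}
\begin{itemize}
\item[a)] Let $\E_k$ be the conditional expectation given $\xi_1,\dots,\xi_k$, and put $D_k:=\E_k[F]-\E_{k-1}[F]$. Since $\E_k[F_k]=\E_{k-1}[F_k]$, one has $D_k=(\E_k-\E_{k-1})[F-F_k]$, so $\|D_k\|_p\le2\|F-F_k\|_p$. Burkholder's inequality and the triangle inequality in $L^{p/2}$ bound $\|\sum_kD_k\|_p$ by $K_p(\sum_k\|D_k\|_p^2)^{1/2}$.

\item[b)] For deterministic $a\in\C^d$, part (a) gives $\|\sum_ja_jx_j\|_{2p}\le C(\sum_j|a_j|^2)^{1/2}$. Let $F:=x^*Mx$, which has mean $\tr(M)$, and obtain $F_j$ from $F$ by setting $x_j=0$. Then
\[
F-F_j=\ol{x_j}\sum_{l}M_{j,l}x_l+x_j\sum_{l\ne j}M_{l,j}\ol{x_l}.
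\]
By H\"older's inequality, $\|F-F_j\|_p^2\le C\sum_l(|M_{j,l}|^2+|M_{l,j}|^2)$. A second application of (a) finishes the proof. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{Lem_OffAxis}}
Put $\eta:=|\Im(w)|$. Write $U=\cO_*(a)$ if $\|U\|_p\le C(\rho,p)\,a$ for every $p\ge2$. Such bounds may be added and multiplied, by the inequalities of Minkowski and H\"older. Since $\eta\le\rho$, a power of $\eta^{-1}$ may always be replaced by a higher one. By homogeneity, assume $\|A\|_F=\sqrt n$. The claim is then $\tr(A\Pi)=\cO_*(\eta^{-6})$.

\begin{itemize}
\item[i)] \textit{Leaving out one column}:\\
Let $r_k$ be the $k$-th column of $n^{-1/2}B\bm X$, so that $\bm S=\sum_kr_kr_k^*$. Define
\begin{gather*}
G_k:=(\bm S-r_kr_k^*-w)^{-1},\qquad q_k(M):=r_k^*Mr_k,\qquad q(M):=\frac1n\tr(\Sigma M),\\
\beta_k:=\frac1{1+q_k(G_k)},\qquad\tilde\beta_k:=\frac1{1+q(G_k)} .
\end{gather*}
Neither $G_k$ nor $\tilde\beta_k$ depends on the $k$-th column. By the spectral theorem, both $q_k(G_k)$ and $q(G_k)$ have the form $\sum_j\frac{\theta_j}{\mu_j-w}$ with $\theta_j,\mu_j\ge0$. For such a sum,
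\[
\Im\Big(w+\sum_j\frac{\theta_jw}{\mu_j-w}\Big)=\Im(w)\Big(1+\sum_j\frac{\theta_j\mu_j}{|\mu_j-w|^2}\Big)
\]
has modulus at least $\eta$. Hence
\begin{equation}\label{Eq_Trivial}
|\beta_k|,\,|\tilde\beta_k|\le\frac\rho\eta,\qquad\text{and also}\qquad\|G\|,\,\|G_k\|\le\frac1\eta .
\end{equation}
The Sherman--Morrison formula $G=G_k-\beta_kG_kr_kr_k^*G_k$ gives, for any matrix $M$,
\begin{equation}\label{Eq_SM}
r_k^*G=\beta_kr_k^*G_k,\qquad\tr(MG)=\tr(MG_k)-\beta_k\,q_k(G_kMG_k).
\end{equation}
In particular $r_k^*Gr_k=1-\beta_k$. Summing over $k$ yields
\begin{equation}\label{Eq_BetaAverage}
\beta=\frac1n\sum_{k=1}^n\beta_k .
\end{equation}

\item[ii)] \textit{Quadratic forms}:\\
Let $M$ be a function of the columns other than the $k$-th, and suppose that $\|M\|_F\le a\sqrt n$ for a deterministic number $a$. Then $|q(M)|\le\frac1n\|\Sigma\|_F\|M\|_F\le Ca$. Applying (b) of Lemma~\ref{Lem_Moments} to $\frac1nB^*MB$, conditionally on the other columns, shows that
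\begin{equation}\label{Eq_Quadratic}
q_k(M)-q(M)=\cO_*(an^{-1/2}),\qquad q(M)=\cO_*(a),\qquad q_k(M)=\cO_*(a).
\end{equation}
Since $\|G_k\|_F\le\sqrt{Kn}/\eta$, it follows that
\begin{equation}\label{Eq_BetaDiff}
\beta_k-\tilde\beta_k=\beta_k\tilde\beta_k\big(q(G_k)-q_k(G_k)\big)=\cO_*(\eta^{-3}n^{-1/2}).
\end{equation}

\item[iii)] \textit{The fluctuation}:\\
Let $M\in\{\Id,A,A\Sigma\}$ and $M_k:=G_kMG_k$, so that $\|M_k\|_F\le C\eta^{-2}\sqrt n$. Compare $F:=\tr(MG)$ with $F_k:=\tr(MG_k)-\tilde\beta_kq(M_k)$, which does not depend on the $k$-th column. By (\ref{Eq_SM}), (\ref{Eq_Quadratic}) and (\ref{Eq_BetaDiff}),
\[
F_k-F=\beta_k\big(q_k(M_k)-q(M_k)\big)+(\beta_k-\tilde\beta_k)\,q(M_k)=\cO_*(\eta^{-5}n^{-1/2}).
\]
Part (a) of Lemma~\ref{Lem_Moments} therefore gives
\begin{equation}\label{Eq_TraceFluct}
\tr(MG)-\E[\tr(MG)]=\cO_*(\eta^{-5}).
\end{equation}
For $M=\Id$, this and (\ref{Eq_Defect2}) show $\beta-\E[\beta]=\cO_*(\eta^{-5}n^{-1})$. Put $T:=\tr(A\Sigma G)$. As $|T|\le Cn/\eta$ and $|\beta|\le\rho/\eta$,
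\[
\beta T-\E[\beta]\,\E[T]=(\beta-\E[\beta])\,T+\E[\beta]\,(T-\E[T])=\cO_*(\eta^{-6}).
\]
Together with (\ref{Eq_TraceFluct}) for $M=A$, this shows that $\tr(A\Pi)=\tr(A)+w\tr(AG)-\beta T$ differs by $\cO_*(\eta^{-6})$ from a deterministic number. Consequently,
\[
\tr(A\Pi)-\E[\tr(A\Pi)]=\cO_*(\eta^{-6}).
\]

\item[iv)] \textit{The mean}:\\
Put $\Delta_k:=q_k(G_kA)-q(G_kA)$, which is $\cO_*(\eta^{-1}n^{-1/2})$ by (\ref{Eq_Quadratic}). The definition (\ref{Eq_Defect}), together with (\ref{Eq_SM}) and (\ref{Eq_BetaAverage}), gives
\[
\tr(A\Pi)=\sum_{k=1}^n\beta_k\Big(q_k(G_kA)-\frac1n\tr(A\Sigma G)\Big)
=\sum_{k=1}^n\beta_k\Delta_k+\frac1n\sum_{k=1}^n\beta_k^2\,q_k(G_kA\Sigma G_k).
\]
The last average is $\cO_*(\eta^{-4})$ by (\ref{Eq_Trivial}) and (\ref{Eq_Quadratic}). Conditionally on the columns other than the $k$-th, $\Delta_k$ is centered and $\tilde\beta_k$ is constant. Hence, by (\ref{Eq_BetaDiff}),
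\[
\big|\E[\beta_k\Delta_k]\big|=\big|\E[(\beta_k-\tilde\beta_k)\Delta_k]\big|\le C\eta^{-4}n^{-1}.
\]
Thus $|\E[\tr(A\Pi)]|\le C\eta^{-4}$, which with (iii) proves the lemma. \qed
\end{itemize}

\subsection{Proof of Lemma~\ref{Lem_MeanValue}}
Assume $f(w)\ne0$, and let $\langle\,\cdot\,\rangle$ denote the average over $v$ in the disc. Horizontal sections of the disc have length at most $2\tau$, so
\[
\Big\langle\log\frac1{|\Im(v)|}\Big\rangle\le\frac{2\tau}{\pi\tau^2}\int_{-1}^1\log\frac1{|y|}\,dy=\frac4{\pi\tau}.
\]
Subharmonicity and Jensen's inequality then give
\[
\log|f(w)|\le\big\langle\log|f(v)|\big\rangle
\le\big\langle\log\big(|\Im(v)|^6|f(v)|\big)\big\rangle+\frac{24}{\pi\tau}
\le\log\big\langle|\Im(v)|^6|f(v)|\big\rangle+\frac{24}{\pi\tau}.
\]
Exponentiating proves the claim. \qed

\section{Consistency for inference of population Stieltjes transforms}\label{Sec_Proof}
By (\ref{Eq_Identity2}), the error is the trace of $\Pi(w)$ against $\frac1d(\Sigma-z)^{-1}$. Lemma~\ref{Lem_OffAxis} does not apply directly, because $w$ may lie close to the real axis, $z$ may lie close to $\spec(\Sigma)$, and both points are random. Steps (i)--(iii) below deal with these issues.

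\subsection{Proof of Theorem~\ref{Thm_Main}}
Write $\lambda_j:=\lambda_j(\Sigma)$. Fix a corresponding deterministic orthonormal eigenbasis $u_1,\dots,u_d$, and put $P_j:=\sum_{i\le j}u_iu_i^*$.

\begin{itemize}
\item[i)] \textit{A bound for the defect on all of $\bW$}:\\
For a deterministic matrix $A$, define the random variable
\[
Z(A):=L_\tau\int_{|v|<\kappa+\tau}|\Im(v)|^6\,\big|\tr\big(A\,\Pi(v)\big)\big|\,d^2v .
\]
If $w\in\bW$, the closed disc of radius $\tau$ around $w$ lies in $\{|v|<\kappa+\tau\}$ and avoids $\spec(\bm S)$. Lemma~\ref{Lem_MeanValue} therefore gives, for every realization,
\begin{equation}\label{Eq_Z1}
\forall w\in\bW:\quad\big|\tr\big(A\,\Pi(w)\big)\big|\le Z(A).
\end{equation}
Minkowski's integral inequality and Lemma~\ref{Lem_OffAxis} with $\rho=\kappa+\tau$ give
\begin{equation}\label{Eq_Z2}
\|Z(A)\|_p\le C\,\frac{\|A\|_F}{\sqrt n}.
\end{equation}

\item[ii)] \textit{Separation of $z$ from the population eigenvalues}:\\
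Let $\mathcal E_1$ be the event that $Z(u_ju_j^*)\le\frac12$ for all $j\le d$. By (\ref{Eq_Z2}) and Markov's inequality,
\[
\bP(\mathcal E_1^c)\le Cdn^{-p/2}\le Cn^{1-p/2}.
\]
Let $(z,s,w)\in\C^+\times\C\times\bW$ solve (\ref{Eq_Inversion}). On $\mathcal E_1$, equations (\ref{Eq_Identity1}) and (\ref{Eq_Z1}) show
\[
\big|1-\beta(w)(\lambda_j-z)\,u_j^*G(w)u_j\big|=\big|u_j^*\Pi(w)u_j\big|\le\frac12 ,
\]
and so $|\beta(w)|\,|\lambda_j-z|\,\|G(w)\|\ge\frac12$. For $w\in\bW$ one has $\|G(w)\|\le1/\tau$ and, by (\ref{Eq_Defect2}), $|\beta(w)|\le1+K+K\kappa/\tau$. Hence $|\lambda_j-z|\ge\delta$ for all $j\le d$.

\item[iii)] \textit{Summation by parts}:\\
Applying both sides to each $u_i$ verifies the identity
\[
(\Sigma-z)^{-1}=\frac{P_d}{\lambda_d-z}+\sum_{j=1}^{d-1}\frac{\lambda_{j+1}-\lambda_j}{(\lambda_j-z)(\lambda_{j+1}-z)}\,P_j .
\]
Insert it into (\ref{Eq_Identity2}). By (ii) and (\ref{Eq_Z1}), every solution as above satisfies, on $\mathcal E_1$,
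\[
\big|s-\cs_{H_n}(z)\big|\le\frac Vd,\qquad\text{where}\quad
V:=\frac{Z(P_d)}{\delta}+\sum_{j=1}^{d-1}\frac{\lambda_{j+1}-\lambda_j}{\delta^2}\,Z(P_j).
\]
The random variable $V$ does not depend on the solution. The gaps $\lambda_{j+1}-\lambda_j$ are nonnegative and sum to at most $\sigma^2$, and $\|P_j\|_F\le\sqrt d$. Hence (\ref{Eq_Z2}) gives $\|V\|_p\le C\sqrt{d/n}$. The event $\mathcal E_2:=\{V\le t\sqrt{d/n}\}$ thus has probability at least $1-Ct^{-p}$, and both assertions of the theorem hold on $\mathcal E_1\cap\mathcal E_2$. \qed
\end{itemize}

\subsection{Proof of Corollary~\ref{Cor_Deitmar}}
For every $z\in\hat\bD(\tau,\kappa,n)$, the triple $(z,\hat s_n(z),\hat\Phi_n(z))$ solves (\ref{Eq_Inversion}), and $\hat\Phi_n(z)\in\bW$ by (\ref{Eq_Dom1}). Apply Theorem~\ref{Thm_Main} with
\[
t:=n^\varepsilon\sqrt{c_n}\qquad\text{and}\qquad p:=\max\{D/\varepsilon,\,2D+2\}.
\]
Then $t/\sqrt{nd}=n^{\varepsilon-1}$. Since $\inf_nc_n>0$, one also has $t^{-p}+n^{1-p/2}\le Cn^{-D}$. This proves (\ref{Eq_Deitmar}). \qed

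\appendix
\section{Measurability}
The event $\mathcal E_1\cap\mathcal E_2$ is measurable, since the integrand defining $Z(A)$ is continuous in $(\bm X,v)$ for $v\notin\R$. The set in (\ref{Eq_Deitmar}) is measurable as well. By Lemma~\ref{Lem_Identity}, and by direct substitution for the converse, the solutions of (\ref{Eq_Inversion}) with $z,w\in\C^+$ are exactly the triples
\[
\Big(\frac{w}{\beta(w)},\ \frac{\beta(w)}d\tr G(w),\ w\Big)\qquad\text{with}\quad w\in\C^+,\quad\beta(w)\ne0,\quad\frac w{\beta(w)}\in\C^+ .
\]
In this parametrization, the conditions of Definition~\ref{Def_Estimator}, the conditions (\ref{Eq_Dom1}) and (\ref{Eq_Dom2}), and the violation of the error bound are all strict inequalities between continuous functions of $(\bm S,w)$. The pairs $(\bm S,w)$ that witness a violation therefore form an open set. Its projection onto the first coordinate is open, so the complement of the set in (\ref{Eq_Deitmar}) is an event.

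\section{Proof of Corollary~\ref{Cor_PLSS}}
By the first assertion of Theorem~\ref{Thm_Main}, the curve $\Gamma$ keeps distance at least $\delta$ from $\spec(\Sigma)$. Since $\gamma$ runs through $\C^+$, the curve $\Gamma$ winds once around each point of $(a_\gamma,b_\gamma)$ and does not wind around real points outside $[a_\gamma,b_\gamma]$. Cauchy's formula gives
\[
\int_{(a_\gamma,b_\gamma)}g\,dH_n=\frac{-1}{2\pi\bm i}\oint_\Gamma g(z)\,\cs_{H_n}(z)\,dz .
\]
By the second assertion and conjugation symmetry, $|\hat s_n-\cs_{H_n}|\le t/\sqrt{nd}$ on $\Gamma\setminus\R$. As $\Gamma$ has length $2\ell(\gamma)$, the claim follows. \qed

\end{document}
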